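\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\title[A short proof of profinite almost rigidity]
{A short proof of profinite almost rigidity\\
for finite-volume hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

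\begin{document}

\begin{abstract}
Yi Liu proved that only finitely many finitely generated $3$--manifold groups
have the same finite quotients as a given finite-volume hyperbolic
$3$--manifold group. We give a short proof that treats closed and cusped
manifolds together. Its main step compares the $p$--adic zeros of two Laurent
polynomials. This step also extends Liu's $\Zh^\times$--regularity theorem to
the case where the second group is an arbitrary finitely generated residually
finite group.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated groups are \emph{profinitely isomorphic} if they have
the same finite quotients, or equivalently, isomorphic profinite completions.
A group in a class $\mathscr{C}$ is \emph{profinitely almost rigid} among
$\mathscr{C}$ if the members of $\mathscr{C}$ profinitely isomorphic to it fall
into finitely many isomorphism classes. It is \emph{profinitely rigid} if they
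fall into one.

The finite quotients of a $3$--manifold group carry much of the topology.
Wilton and Zalesskii showed that they detect hyperbolicity and the geometric
decomposition \cite{WZ17,WZ19}, and Jaikin-Zapirain showed that they detect
fibering \cite{JZ}. The purpose of this paper is to give a short proof of the
following theorem of Liu \cite[Theorem 1.1]{Liu}. No orientability is assumed.

\begin{theorem}\label{main}
If $M$ is a complete hyperbolic $3$--manifold of finite volume, then
$\pi_1(M)$ is profinitely almost rigid among finitely generated $3$--manifold
groups.
\end{theorem}

The main difficulty is that an isomorphism of completions acts on first
homology by a matrix over $\Zh$. There is no evident reason for it to take an
integral class, such as a fibration, to a multiple of an integral class.
Following \cite{Liu}, call the isomorphism \emph{$\Zh^\times$--regular} if its
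matrix on first homology modulo torsion is a unit $\mu\in\Zh^\times$ times an
invertible integer matrix. Liu proved that this holds when both groups come
from finite-volume hyperbolic $3$--manifolds \cite[Theorem 1.2]{Liu}. Our
argument needs geometry on one side only.

\begin{theorem}\label{main_regular}
Let $\pi_A$ be the fundamental group of a finite-volume hyperbolic
$3$--manifold, and let $\pi_B$ be any finitely generated residually finite
group. Then every isomorphism $\widehat{\pi_A}\to\widehat{\pi_B}$ is
$\Zh^\times$--regular.
\end{theorem}

Liu's results have since been strengthened. For two hyperbolic manifolds one
has $\mu=\pm1$, by work of Liu, Xu and Hanany \cite{Liu25,Xu25,Han}. Xu has
proved that lattices in $\mathrm{PSL}(2,\C)$ are profinitely rigid among
themselves \cite{Xu26}; see also \cite{Hou,Draft}. These works aim at stronger
conclusions, and \cite{Han,Hou}, for example, start from Liu's regularity
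theorem. We know of no earlier proof of Theorem \ref{main} that is simpler than
Liu's. No result of \cite{Liu} or of these later papers is assumed here.

\subsection{Ingredients}
We keep Liu's outline. After passing to a fibered cover, one shows that the
second manifold fibers with a matching fiber and the same stretch factor, and
this leaves finitely many possibilities. We carry it out in three steps.
\begin{enumerate}
\item We give a criterion for an integral homology class of one group to be
\emph{aligned}, that is, a $\Zh$--multiple of an integral class of the other
(Theorem \ref{criterion}).
\item We apply the criterion to periodic orbits. This gives Theorem
\ref{main_regular} and matches the fibers (Corollary \ref{fibers}).
\item We match the Nielsen numbers of the monodromies (Theorem \ref{nielsen}).
\end{enumerate}
The substantial results that we quote are Theorems \ref{quoted},
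\ref{pA} and \ref{fried}. All of them predate \cite{Liu} and also underlie the
proof given there. Outside these quoted results, we do not use the Thurston
norm, cones of homology directions, Markov partitions, the special quotient
theorem, Dehn filling, or cohomological goodness.

\subsubsection{Alignment from $p$--adic zeros}
The two groups have the same unit-valued $p$--adic characters. Suppose that a
hypersurface of characters is algebraic for both groups. Take logarithms,
transport the resulting power series to $\C$, and continue analytically. The
hypersurface becomes either a hyperplane or a set that is periodic for
finite-index subgroups of both period lattices. Each alternative gives a
rationality statement. In the second, reduction modulo $p$ passes the statement
from $p$ to the other primes.

This is the new step. Its complex-analytic part is an elementary monodromy
argument in the tradition of Ritt and Ax \cite{Ritt,Ax}. The closest earlier
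arguments that we know use $p$--adic roots of one-variable Alexander
polynomials, and their reductions, to determine $\mu$ once
$\Zh^\times$--regularity is known \cite{Liu25,Han}. Suciu \cite{Suc} compares
the jump loci of profinitely isomorphic groups through characters of finite
order.

\subsubsection{Profinite correspondence of fibers}
Liu matches the Thurston-norm cones, constructs a cover with a new extreme ray
by means of the special quotient theorem, and reduces the cusped case to the
closed case by orbifold Dehn filling. We observe instead that each essential
periodic orbit appears in the logarithm of an Alexander polynomial of a
suitable cover. Its homology class is therefore aligned, and such classes are
profinitely dense. Steps (1) and (2) take the place of
\cite[Sections 3--6]{Liu}. They bypass the invariance of the Thurston norm,
which we do not reprove.

\subsubsection{Profinite invariance of Nielsen numbers}
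Counting orbits by Lefschetz numbers and conjugacy separability is Liu's idea
\cite{LiuMCG,Liu}. Removing $\mu$ by Fried's theorem on cyclic resultants is
Ueki's \cite{Ueki}. We apply both directly to the homology of finite covers of
the fiber, where the power map $y\mapsto y^\mu$ matches the objects to be
counted. This replaces the twisted torsions and rational character theory of
\cite[Sections 7 and 8]{Liu}, and it allows boundary.

\subsection{Organization}
Section \ref{Sec-prelim} fixes notation and states the quoted results.
Sections \ref{Sec-align}, \ref{Sec-fibers} and \ref{Sec-nielsen} carry out the
three steps. Section \ref{Sec-rigidity} deduces Theorem \ref{main}.

\section{Preliminary}\label{Sec-prelim}

We refer to \cite{RZ} for profinite groups, to \cite{AFW} for $3$--manifold
groups, and to \cite{FLP} for pseudo-Anosov maps. Surfaces are compact,
connected, orientable and of negative Euler characteristic, and may have
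boundary. Their homeomorphisms preserve orientation. A compact $3$--manifold is
called hyperbolic if its interior has a complete hyperbolic metric of finite
volume.

\subsection{Profinite completions}
An isomorphism between completions of finitely generated groups is
automatically continuous \cite{NS}.

\begin{convention}\label{pair}
A \emph{profinite pair} $(\pi_A,\pi_B)$ consists of two finitely generated
residually finite groups and an isomorphism of their completions. We use the
isomorphism to regard both as dense subgroups of one profinite group $G$. Let
$\widehat H$ be the abelianization of $G$ modulo torsion, and let
$H_A,H_B\subset\widehat H$ be the images of $\pi_A,\pi_B$.
\end{convention}

The groups $H_A$ and $H_B$ are the abelianizations of $\pi_A$ and $\pi_B$ modulo
torsion. They have the same rank $n$, and a basis of either is a $\Zh$--basis of
$\widehat H$. In this notation, $\Zh^\times$--regularity says that
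$H_A=\mu H_B$ for some $\mu\in\Zh^\times$.

Finite-index subgroups of $\pi_A$ and $\pi_B$ \emph{correspond} if they have the
same closure in $G$. This is a bijection that preserves inclusion, index,
normality and quotient groups. Corresponding subgroups form a profinite pair.

For a free abelian group $H$, we write elements of its group ring as Laurent
polynomials $P=\sum_{a\in H}c_ax^a$. The \emph{support} of $P$ is
$\{a: c_a\neq0\}$. The value of $P$ at a character $\rho$ of $H$ is
$P(\rho)=\sum c_a\rho(a)$.

\subsection{Three-manifold groups}

\begin{theorem}\label{quoted}\
\begin{enumerate}
\item \textup{(Agol \cite{Agol}, Wise \cite{Wise})} Every finite-volume
hyperbolic $3$--manifold is finitely covered by the interior of the mapping
torus of a pseudo-Anosov map.
\item \textup{(Hamilton--Wilton--Zalesskii \cite[Theorem 1.3]{HWZ})} In the
fundamental group of a compact orientable $3$--manifold, any two nonconjugate
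elements remain nonconjugate in some finite quotient.
\item \textup{(Friedl--Vidussi \cite[Theorem 1.1]{FV})} Let $M$ be a compact
connected orientable $3$--manifold with empty or toral boundary. If an
epimorphism $\phi\colon\pi_1(M)\to\Z$ is not induced by a fibration over the
circle, then there is a finite-index subgroup $\pi'$ such that
$b_1(\pi'\cap\phi^{-1}(j\Z))$ is unbounded as $j\geq1$ varies.
\item \textup{(Wilton--Zalesskii \cite{WZ17,WZ19})} Suppose that two compact
orientable irreducible $3$--manifolds with empty or incompressible toral
boundary have profinitely isomorphic fundamental groups. If one is hyperbolic,
so is the other.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{FV} as the vanishing of a twisted Alexander
polynomial. This means that $H_1(\pi'\cap\ker\phi;\Q)$ has positive rank over
$\Q[t^{\pm1}]$ for some $\pi'$, where $t$ generates $\phi(\pi')$. Its
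coinvariants under $t^j$ then have dimension at least $j$, and they embed in the
first homology of the $j$--fold cyclic cover. This gives the form above. For the
bounded case of (4), see also \cite[Appendix A]{Xu24}.

\subsection{Fixed point classes}\label{Subsec-fixed}
Let $f$ be a homeomorphism of a surface $S$, with mapping torus $M_f$. Put
$\pi=\pi_1(M_f)$, let $\phi\colon\pi\to\Z$ be the class of the fibration, and
put $\Sigma=\ker\phi=\pi_1(S)$. Write $[g]$ for the image of $g\in\pi$ in the
abelianization modulo torsion, $H$. We call $\phi(g)$ the \emph{degree} of $g$
and of $[g]$.

The group $\pi$ acts on the universal cover $\widetilde S$, and its elements of
degree $m$ act as the lifts of $f^m$. For $\gamma$ of degree $m>0$, the fixed set
of $\gamma$ projects to a possibly empty \emph{fixed point class} of $f^m$. This
identifies fixed point classes with $\Sigma$--conjugacy classes of degree $m$.
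Let $\ind(\gamma)\in\Z$ be the fixed point index of the class, and call $\gamma$
\emph{essential} if $\ind(\gamma)\neq0$. The \emph{Nielsen number} $N(f^m)$ is
the finite number of essential classes of degree $m$.

\begin{theorem}\label{pA}\
\begin{enumerate}
\item \textup{(See \cite{JG,Jiang} and \cite[Expos\'e 10]{FLP}.)} Let $f$ be
pseudo-Anosov, with stretch factor $\lambda(f)>1$. Each fixed point of $f^m$ in
the interior of $S$ is by itself an essential fixed point class. The number
$F_m$ of these points satisfies $\lim_{m\to\infty}F_m^{1/m}=\lambda(f)$.
\item \textup{(Arnoux--Yoccoz, Ivanov; see \cite[Theorem 14.9]{FM}.)} On a given
surface, the pseudo-Anosov maps with stretch factor below a given bound fall
into finitely many classes up to isotopy and conjugacy. Isotopies need not fix
the boundary pointwise.
\end{enumerate}
\end{theorem}

Each boundary circle meets at most one fixed point class of $f^m$. So for
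pseudo-Anosov $f$ we have $N(f^m)=F_m+O(1)$, and
\begin{equation}\label{growth}
\lambda(f)=\lim_{m\to\infty}N(f^m)^{1/m}.
\end{equation}

A \emph{level subgroup} is a finite-index subgroup $K$ of $\Sigma$ that is normal
in $\pi$. The group $\pi$ then acts on the finite cover $S_K=\widetilde S/K$ of
$S$. Every finite-index subgroup of $\Sigma$ contains a level subgroup, and
$K\rtimes\langle g\rangle$ has finite index in $\pi$ whenever $\phi(g)\ne0$.
Hence the closure of $K$ in $\widehat\pi$ is its completion $\widehat K$. Moreover
$\widehat\Sigma=\ker\widehat\phi$, and $\pi/K$ is the subgroup of
$\widehat\pi/\widehat K$ on which $\widehat\phi$ takes values in $\Z$.

For $g$ of degree $m>0$, let $c_K(g)\geq1$ be the number of elements of $\Sigma/K$
that commute with $gK$. Define
\begin{equation}\label{L_def}
L_K(g)=c_K(g)\sum_{\gamma}\ind(\gamma)\,x^{[\gamma]}\in\Z[H],
\end{equation}
where $\gamma$ runs through representatives of those essential
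$\Sigma$--conjugacy classes that meet $Kg$.

Let $k$ be a field of characteristic zero and $\rho\colon H\to k^\times$ a
character. The diagonal action of $\pi$ on $C_*(\widetilde S)\otimes k_\rho$
induces an action on the twisted homology $H_*(K;\rho)=H_*(S_K;\rho)$. The
Lefschetz formula with local coefficients (see \cite[Section 1]{Jiang}) reads
\begin{equation}\label{lefschetz}
\sum_{i=0}^2(-1)^i\tr\bigl(g\mid H_i(K;\rho)\bigr)=L_K(g)(\rho).
\end{equation}
To see the right side, homotope $f^m$ to have finitely many fixed points, all
interior. Take one of them, with a lift $\tilde y\in\widetilde S$ fixed by
$\gamma$. The points above it in $S_K$ are the $\sigma\tilde y$ with
$\sigma\in\Sigma/K$, and $g$ fixes $\sigma\tilde y$ exactly when
$\sigma\gamma\sigma^{-1}\in Kg$. This holds for $c_K(g)$ values of $\sigma$ or for
none. At each such point the local index is unchanged, and $g$ acts on the
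coefficients by $\rho(\gamma)$.

The next lemma is a version of Liu's separation argument \cite{LiuMCG}. We
write $\mathbf 1$ for the trivial character.

\begin{lemma}\label{separation}
For each $m>0$, all sufficiently small level subgroups $K$ have the following
properties.
\begin{enumerate}
\item If $g$ is essential of degree $m$, then $L_K(g)$ is a nonzero multiple of
$x^{[g]}$.
\item $N(f^m)$ is the number of $\Sigma$--conjugacy classes of elements
$gK\in\pi/K$ of degree $m$ with $L_K(g)(\mathbf 1)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_m=\phi^{-1}(m\Z)$ equals $\Sigma\langle\gamma\rangle$ for every
$\gamma$ of degree $m$. So two elements of degree $m$ are $\Sigma$--conjugate if
and only if they are conjugate in $\pi_m$. By Theorem \ref{quoted} (2), the
finitely many essential classes of degree $m$ stay distinct in some finite
quotient of $\pi_m$. If $K$ lies in the kernel, then the sum (\ref{L_def}) has at
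most one term for each $g$ of degree $m$. Both assertions follow.
\end{proof}

\section{Alignment from \texorpdfstring{$p$}{p}--adic zeros}\label{Sec-align}

This section proves the criterion for alignment. It involves no topology. Fix a
profinite pair, with the notation of Convention \ref{pair}.

\begin{definition}
An element $h\in H_A$ is \emph{aligned} if $h\in\Zh h'$ for some $h'\in H_B$.
\end{definition}

\begin{lemma}\label{aligned}\
\begin{enumerate}
\item The aligned elements form a closed subset of $H_A$ in the profinite
topology. If a nonzero integer multiple of $h$ is aligned, so is $h$.
\item If every element of $H_A$ is aligned, then $H_A=\mu H_B$ for some
$\mu\in\Zh^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in \cite{JZ,Liu}, consider the coordinates of elements of $H_A$ in a basis
of $H_B$. They generate a finitely generated subgroup of $\Zh$, with a basis
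$z_1,\dots,z_r$, say. Then $h=\sum z_i\Phi_i(h)$ for homomorphisms
$\Phi_i\colon H_A\to H_B$. As the $z_i$ are independent over $\Z$, the element $h$
is aligned if and only if all the $\Phi_i(h)$ lie in one cyclic subgroup, that is,
$\Phi_i(h)\wedge\Phi_j(h)=0$ for all $i,j$. These are homogeneous polynomial
equations over $\Z$, which proves (1).

(2) Write a basis of $H_A$ as $h_i=\nu_ih'_i$ with $\nu_i\in\Zh$ and $h'_i\in H_B$.
Taking determinants shows that the $\nu_i$ are units and that the $h'_i$ form a
basis of $H_B$. For $i>1$, alignment of $h_1+h_i$ gives $\nu_1=a\nu$ and
$\nu_i=b\nu$ with $a,b\in\Z$ and $\nu\in\Zh$. The integers $a,b$ are units of $\Zh$,
so $\nu_i=\pm\nu_1$. Take $\mu=\nu_1$.
\end{proof}

For a prime $p$, let $X_p$ be the group of homomorphisms from $H_A$ to the unit
group $\overline{\Z}_p^{\,\times}$ of the valuation ring of $\overline{\Q}_p$. Each
of them takes values in the units of a finite extension of $\Q_p$. These units
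form a profinite group, so the homomorphism extends continuously to $\widehat H$.
Thus Laurent polynomials on $H_A$ and on $H_B$ can both be evaluated on $X_p$.

\begin{theorem}\label{criterion}
Let $\Delta\in\Q[H_A]$ and $Q\in\Q[H_B]$ be nonzero. Suppose that, for every prime
$p$, each zero of $\Delta$ in $X_p$ is a zero of $Q$. Let $P$ be an irreducible
factor of $\Delta$ in $\overline{\Q}[H_A]$, normalized to have nonzero constant
term. Then the subgroup $W\subset H_A$ generated by the support of $P$ consists of
aligned elements.
\end{theorem}

We first describe a complex hypersurface in logarithmic coordinates.

\begin{lemma}\label{periods}
Let $H$ be free abelian of finite rank, and put $V=\Hom(H,\C)$ and
$\Lambda=\Hom(H,2\pi\mathrm{i}\Z)$. Let $R\in\C[H]$ be irreducible with nonzero
constant term. Let $Y$ be an irreducible component of the analytic set
$\{z\in V: R(e^z)=0\}$.
\begin{enumerate}
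\item Every irreducible component of this set is a translate of $Y$ by an element
of $\Lambda$.
\item If $v\in V$ and $Y+v=Y$, then $e^{v(a)}=1$ for every $a$ in the support of
$R$.
\item If $Y$ is not an affine hyperplane, its stabilizer $\Lambda_Y$ in $\Lambda$
has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^\circ$ be the smooth locus of the irreducible hypersurface $Z=\{R=0\}$ in
$\Hom(H,\C^\times)$. It is connected, and $\exp^{-1}(Z^\circ)\to Z^\circ$ is a
principal $\Lambda$--bundle. The irreducible components of $\exp^{-1}(Z)$ are the
closures of the connected components of $\exp^{-1}(Z^\circ)$. This proves (1). It
also shows that a dense open subset of $Y$ covers $Z^\circ$ regularly, with deck
group $\Lambda_Y$.

If $Y+v=Y$, then translation by $e^v$ preserves $Z$, so it multiplies $R$ by a
unit of $\C[H]$. It preserves the support and the constant term of $R$, so this
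unit is $1$. This proves (2).

If $\Lambda_Y$ has infinite index, it annihilates some nonzero $b\in H$. The
function $z\mapsto z(b)$ on $Y$ then descends to a holomorphic logarithm of $x^b$ on
$Z^\circ$. Hence $x^b$ is constant on $Z^\circ$. Otherwise it would be nonconstant
on some smooth algebraic curve in $Z^\circ$ and would have a zero or pole at a
puncture, around which no logarithm exists. So $z(b)$ is constant on the
hypersurface $Y$, and $Y$ is an affine hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Choose a prime $p$ and an embedding of $\overline{\Q}$ in $k=\overline{\Q}_p$ such
that the nonzero coefficients of $P$ are units and the reduction $\bar P$ is
irreducible in $\Fpbar[H_A]$. All but finitely many $p$ will do, by the
Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}.

Suppose first that $W$ has rank one. Being irreducible, $P$ is a scalar multiple
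of $1-cx^w$, where $w\in H_A$ is primitive, $W=\Z w$, and $c$ is a unit. Its zeros in
$X_p$ form a coset of $X'=\{\rho\in X_p:\rho(w)=1\}$. Since $Q$ vanishes on this
coset, linear independence of characters shows that two distinct elements of the
support of $Q$ define the same function on $X'$. Their difference is killed by
every finite-order character of $\widehat H/\Zh w$, so it lies in $\Zh w$. As
$\widehat H/\Zh w$ is torsion-free, $\Zh w$ contains a primitive element $h'=\nu w$ of
$H_B$. Since $h'$ belongs to a $\Zh$--basis, $\nu$ is a unit. So all multiples of $w$
are aligned.

From now on $W$ has rank at least two. Fix $h\in W$. We show that a nonzero multiple
of $h$ lies in $H_B$, which suffices by Lemma \ref{aligned} (1).

\smallskip
\emph{Step 1: a common analytic hypersurface.}
Regard $k$ as a $\Zh$--module through $\Z_p$, and put
\[
V=\Hom_{\Zh}(\widehat H,k)=\Hom(H_A,k)=\Hom(H_B,k).
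\]
For $\rho\in X_p$ and a Laurent polynomial $F=\sum c_ax^a$ on $H_A$ or $H_B$, define
the power series
\[
F_\rho(z)=\sum c_a\,\rho(a)\,e^{z(a)},\qquad z\in V.
\]
For $p$--adically small $z$, the character $\rho e^z$ lies in $X_p$ and
$F_\rho(z)=F(\rho e^z)$.

Let $Z\subset X_p$ be the set of zeros of $P$ at which $dP\neq0$. Let $\bar Z$ be the
set of zeros of $\bar P$ in the torus $T=\Hom(H_A,\Fpbar^{\,\times})$ at which
$d\bar P\neq0$. The set $\bar Z$ is nonempty, and by Hensel's lemma each of its
points is the reduction of a point of $Z$.

Take $\rho\in Z$. By the $p$--adic implicit function theorem, the zeros of $P_\rho$
near the origin form the graph of a convergent power series. By hypothesis $Q_\rho$
vanishes on this graph, so $P_\rho$ divides $Q_\rho$ as a formal power series. The
series $P_\rho$ is prime, because it vanishes to order exactly one. It therefore
divides $R_\rho$ for one of the finitely many irreducible factors $R$ of $Q$ in
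$k[H_B]$, which we normalize to have nonzero constant terms. Choose such an $R$ and
call it the \emph{partner} of $\rho$.

Now fix an isomorphism of abstract fields $k\cong\C$. Then $V$ becomes a complex
vector space, with two period lattices
\[
\Lambda_A=\Hom(H_A,2\pi\mathrm{i}\Z),\qquad
\Lambda_B=\Hom(H_B,2\pi\mathrm{i}\Z).
\]
The series $P_\rho$ and $R_\rho$ become Taylor series of entire functions on $V$,
given by the same finite sums. Formal divisibility is preserved, so $R_\rho$
vanishes on the smooth germ of $\{P_\rho=0\}$ at the origin. Hence the irreducible
component $Y_\rho$ of $\{P_\rho=0\}$ through the origin is also an irreducible
component of $\{R_\rho=0\}$. Multiplying each coefficient $c_a$ by $\rho(a)$ changes
neither irreducibility nor support. So Lemma \ref{periods} applies to $Y_\rho$ with
respect to both $H_A$ and $H_B$.

\smallskip
\emph{Step 2: rationality at $p$.}
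By Lemma \ref{periods} (2) for $H_A$,
\begin{equation}\label{stabilizer}
Y_\rho+v=Y_\rho\quad\Longrightarrow\quad v(W)\subset2\pi\mathrm{i}\Z .
\end{equation}
If $Y_\rho$ were a hyperplane, then by (\ref{stabilizer}) and connectedness every
element of $W$ would vanish on it. This is impossible, as $W$ has rank at least two.
So by Lemma \ref{periods} (3) for $H_B$, a finite-index subgroup of $\Lambda_B$
stabilizes $Y_\rho$. By (\ref{stabilizer}), there is an integer $j\geq1$ with
$v(jh)\in2\pi\mathrm{i}\Z$ for all $v\in\Lambda_B$. Thus some $h'\in H_B$ satisfies
\begin{equation}\label{local}
v(jh)=v(h')\quad\text{for all }v\in V .
\end{equation}
This says that the $p$--component of $\xi=jh-h'\in\widehat H$ is zero.

\smallskip
\emph{Step 3: the other primes.}
Suppose that $\rho,\rho'\in Z$ have the same partner. Choose $u,v\in V$ such that the
complex characters $e^u$ and $e^v$ agree with $\rho'/\rho$ on $H_A$ and on $H_B$,
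respectively. Then $P_{\rho'}(z)=P_\rho(z+u)$ and $R_{\rho'}(z)=R_\rho(z+v)$. By Lemma
\ref{periods} (1), we can adjust $u$ by $\Lambda_A$ and $v$ by $\Lambda_B$ so that
\[
Y_{\rho'}+u=Y_\rho=Y_{\rho'}+v .
\]
Then $u-v$ stabilizes $Y_\rho$, and (\ref{stabilizer}) and (\ref{local}) give
\[
(\rho'/\rho)(jh)=e^{u(jh)}=e^{v(jh)}=e^{v(h')}=(\rho'/\rho)(h').
\]
That is, $\rho'(\xi)=\rho(\xi)$. So $\rho(\xi)$ takes finitely many values on $Z$.
Reducing modulo $p$, we see that $\bar\rho(\xi)$ takes finitely many values as
$\bar\rho$ ranges over $\bar Z$. These values lie in the torsion group
$\Fpbar^{\,\times}$. Hence there is $l\geq1$ such that $\bar\rho(l\xi)=1$ for all
$\bar\rho\in\bar Z$.

The set $\bar Z$ generates $T$ as an abstract group. Indeed, $\bar Z$ is an
irreducible subvariety of codimension one, so a translate of it through the identity
generates a closed connected subgroup of codimension at most one
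\cite[Proposition 2.2]{Borel}. If this subgroup were proper, $\{\bar P=0\}$ would be
a coset of a subtorus, and the support of $\bar P$ would lie on a line. But $\bar P$
has the same support as $P$, and $W$ has rank at least two.

It follows that every character in $T$ kills $l\xi$. So the components of $l\xi$ at all
primes other than $p$ vanish. With Step 2 this gives $\xi=0$, that is,
$jh=h'\in H_B$.
\end{proof}

\section{Profinite correspondence of fibers}\label{Sec-fibers}

In this section we prove Theorem \ref{main_regular}, in the following form, and use
it to match fibrations. The objects of Section \ref{Subsec-fixed} carry a subscript
$A$ or $B$ to indicate their group.

\begin{theorem}\label{regular}
Let $(\pi_A,\pi_B)$ be a profinite pair in which $\pi_A$ is a finite-volume hyperbolic
$3$--manifold group. Then $H_A=\mu H_B$ for some $\mu\in\Zh^\times$.
\end{theorem}

\begin{corollary}\label{fibers}
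Let $(\pi_A,\pi_B)$ be a profinite pair. Suppose that $\pi_A=\pi_1(M_{f_A})$ with $f_A$
pseudo-Anosov, and that $\pi_B=\pi_1(M_B)$ for a compact connected orientable
$3$--manifold $M_B$ without boundary spheres. Then $M_B$ is the mapping torus of a
pseudo-Anosov map $f_B$, with $\widehat\phi_B=\mu\widehat\phi_A$ for some
$\mu\in\Zh^\times$. In particular, $\widehat\Sigma_A=\widehat\Sigma_B$ in $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{regular}, $\mu\widehat\phi_A$ restricts to an epimorphism
$\phi_B\colon\pi_B\to\Z$. Let $\pi'\subset\pi_B$ have finite index. The completion of
$\pi'\cap\phi_B^{-1}(j\Z)$ is topologically generated by one element together with
$\widehat{\pi'}\cap\widehat\Sigma_A$. The latter group is topologically finitely
generated and independent of $j$. So $b_1(\pi'\cap\phi_B^{-1}(j\Z))$ is bounded in $j$.

On the other hand, the $j$--fold cyclic cover $M_j$ of $M_B$ satisfies
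\[
b_1(M_j)\geq\tfrac12\,b_1(\partial M_j)\geq-\tfrac j2\,\chi(\partial M_B).
\]
Hence $\partial M_B$ is empty or toral. By Theorem \ref{quoted} (3), $\phi_B$ is induced
by a fibration, whose fiber is connected since $\phi_B$ is onto. The fiber group has
completion $\ker\widehat\phi_B=\widehat\Sigma_A$, which is nonabelian. So the fiber has
negative Euler characteristic, and $M_B$ is irreducible with incompressible boundary. By
Theorem \ref{quoted} (4), $M_B$ is hyperbolic. Its monodromy is therefore isotopic to a
pseudo-Anosov map.
\end{proof}

Theorem \ref{regular} follows from two lemmas. In both, $(\pi_A,\pi_B)$ is a profinite
pair with $\pi_A=\pi_1(M_f)$ and $f$ pseudo-Anosov.

\begin{lemma}\label{essential_aligned}
If $g\in\pi_A$ is essential, then $[g]\in H_A$ is aligned.
\end{lemma}

\begin{proof}
Every element is aligned if $n=1$, so assume $n\geq2$. Put $m=\phi(g)$, and choose $K$ as
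in Lemma \ref{separation}. Let $\pi'_A=K\rtimes\langle g\rangle$, and let $\pi'_B$ be the
corresponding subgroup of $\pi_B$. We construct polynomials $\Delta$ and $Q$ to which
Theorem \ref{criterion} applies.

As in the classical relation between zeta functions and Alexander polynomials
\cite{Milnor,Jiang}, put
\[
\Delta_s=\exp\sum_{j\geq1}\frac{L_K(g^j)}{j}\,s^j\ \in\ \Q[H_A][[s]].
\]
For a character $\rho$ of $H_A$, let $D_i(s)=\det(1-sg\mid H_i(K;\rho))$. By
(\ref{lefschetz}),
\begin{equation}\label{zeta}
\Delta_s(\rho)\,D_0(s)\,D_2(s)=D_1(s).
\end{equation}
If $\rho$ is nontrivial on $K$, then $H_0(K;\rho)=H_2(K;\rho)=0$, so $\Delta_s(\rho)$ is a
polynomial in $s$ of degree $-\chi(S_K)$. Such characters are Zariski dense, because the
image of $K$ in $H_A$ has rank $n-1>0$. Hence $\Delta_s$ is itself a polynomial in $s$. Set
$\Delta=\Delta_1\in\Q[H_A]$.

Grade Laurent polynomials by $\phi$. The coefficient of $s^j$ in $\Delta_s$ is homogeneous
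of degree $jm$, so the lowest homogeneous part of $\Delta$ is $1$. We may therefore write
$\Delta=P_1\cdots P_q$, where each $P_i$ is irreducible in $\overline{\Q}[H_A]$ and has lowest
part $1$. In the completion with respect to degree,
\[
\sum_i\log P_i=\log\Delta=\sum_{j\geq1}\frac{L_K(g^j)}{j}.
\]
The part of degree $m$ on the right is $L_K(g)$, a nonzero multiple of $x^{[g]}$. So
$x^{[g]}$ occurs in some $\log P_i$. Thus $[g]$ lies in the subgroup generated by the support
of $P_i$.

It remains to find $Q$. For $\rho\in X_p$, let $d(\rho)$ be the dimension of the cocycle space
$Z^1(\pi'_A;\rho^{-1})$ over $\overline{\Q}_p$. The space $H^1(\pi'_A;\rho^{-1})$ is dual to
$H_1(\pi'_A;\rho)$. So $d(\rho)=1+\dim H_1(\pi'_A;\rho)$ if $\rho$ is nontrivial on $\pi'_A$,
while $d(\rho)=b_1(\pi'_A)\geq2$ otherwise. Now use (\ref{zeta}) at $s=1$ and the Wang sequence
\[
H_1(K;\rho)\xrightarrow{\,1-g\,}H_1(K;\rho)\longrightarrow H_1(\pi'_A;\rho)
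\longrightarrow H_0(K;\rho).
\]
They show that
\begin{itemize}
\item[(a)] $d(\rho)\geq2$ if $\Delta(\rho)=0$;
\item[(b)] $d(\rho)=1$ if $\Delta(\rho)\neq0$ and $\rho$ is nontrivial on $K$.
\end{itemize}
Case (b) occurs, since $X_p$ is Zariski dense among all characters of $H_A$.

A cocycle on a finitely generated group, twisted by a character in $X_p$, takes values in a
fractional ideal of a finite extension of $\Q_p$. Together with the character, it defines a
homomorphism to a profinite group of affine maps. It therefore extends uniquely to a continuous
cocycle on the completion. Since $\pi'_A$ and $\pi'_B$ have the same completion, we obtain
$d(\rho)=\dim Z^1(\pi'_B;\rho^{-1})$.

Present $\pi'_B$ on $r$ generators, with possibly infinitely many relators. The relators impose
linear conditions on the values of a cocycle at the generators. So $Z^1(\pi'_B;\rho^{-1})$ is the
kernel of $J(\rho)$, for a Fox matrix $J$ over $\Z[H_B]$ that has $r$ columns and does not depend
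on $p$ or $\rho$. By (b), some minor $Q$ of $J$ of size $r-1$ is nonzero. By (a), $Q$ vanishes at
every zero of $\Delta$ in every $X_p$. Theorem \ref{criterion} now shows that $[g]$ is aligned.
\end{proof}

\begin{lemma}\label{essential_dense}
The classes of essential elements are dense in $H_A$ for the profinite topology.
\end{lemma}

\begin{proof}
Given $h\in H_A$ and $l\geq1$, choose $g\in\pi_A$ of positive degree with $[g]\equiv h$ modulo
$lH_A$. Let $K$ be the kernel of $\Sigma\to H_A/lH_A$. The element $g$ acts on $S_K$ as a lift of a
positive power of $f$, hence as a pseudo-Anosov map. By Theorem \ref{pA} (1), $g^j$ fixes an
interior point of $S_K$ for all large $j$. Take such a $j$ with $j\equiv1$ modulo $l$. Then some
$\gamma\in Kg^j$ fixes an interior point of $\widetilde S$. This $\gamma$ is essential, again by
Theorem \ref{pA} (1), and $[\gamma]\equiv j[g]\equiv h$ modulo $lH_A$.
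\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
By Theorem \ref{quoted} (1), some finite-index subgroup $\pi'_A$ is the group of a pseudo-Anosov
mapping torus. Let $\pi'_B$ correspond to it. For this pair, the aligned elements of $H'_A$ form a
closed set by Lemma \ref{aligned} (1), and a dense set by Lemmas \ref{essential_aligned} and
\ref{essential_dense}. So all of $H'_A$ is aligned. The natural map $\widehat{H'}\to\widehat H$ is
$\Zh$--linear, takes $H'_B$ into $H_B$, and takes $H'_A$ onto a finite-index subgroup of $H_A$. Hence
every element of $H_A$ has a nonzero multiple that is aligned. Apply Lemma \ref{aligned} (1) and (2).
\end{proof}

\section{Profinite invariance of Nielsen numbers}\label{Sec-nielsen}

We next show that matching fibrations have the same Nielsen numbers.

\begin{theorem}\label{nielsen}
Let $f_A$ and $f_B$ be homeomorphisms of surfaces $S_A$ and $S_B$ whose mapping torus groups form a
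profinite pair. Suppose that $\widehat\phi_B=\mu\widehat\phi_A$ with $\mu\in\Zh^\times$. Then
$N(f_A^m)=N(f_B^m)$ for all $m>0$.
\end{theorem}

Recall that an element $y$ of a profinite group has a power $y^\nu$ for each $\nu\in\Zh$, namely the
limit of $y^j$ as positive integers $j$ tend to $\nu$. To deal with these powers we use the following
result of Fried \cite[Proposition]{Fried}.

\begin{theorem}\label{fried}
A monic real polynomial $F$ with palindromic coefficients, no root of which is a root of unity, is
determined among such polynomials by the sequence $\bigl|\prod_{\zeta^j=1}F(\zeta)\bigr|$, $j\geq1$.
\end{theorem}

The next lemma is a matrix form of Ueki's argument \cite[Section 3]{Ueki}.

\begin{lemma}\label{traces}
Let $E_A$ and $E_B$ be the $\Z$--spans of two bases of $E=\Zh^r$. Let $a,b\in\mathrm{GL}(E)$ satisfy
$aE_A=E_A$ and $bE_B=E_B$. If $a=b^\mu$ with $\mu\in\Zh^\times$, then
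\[
\tr a+\tr a^{-1}=\tr b+\tr b^{-1}.
\]
\end{lemma}

\begin{proof}
For $j\geq1$, each of $a^j$ and $b^j$ is a limit of positive powers of the other. So $a^j-1$ and $b^j-1$
divide each other in the compact commutative ring topologically generated by $b$.

Choose $e\geq1$ divisible by the orders of all roots of unity that are eigenvalues of the integer
matrices $a|_{E_A}$ and $b|_{E_B}$. The submodule $E_0=\ker(a^e-1)^r=\ker(b^e-1)^r$ is spanned by a direct
summand of $E_A$, and also by one of $E_B$. It suffices to treat $E_0$ and $E/E_0$ separately.

On $E_0$ all eigenvalues are $e$--th roots of unity. Let positive integers $j$ tend to $\mu$. They are
eventually prime to $e$, and then $\tr b^{j}$ is a Galois conjugate of the integer $\tr b$, so equals it.
In the limit $\tr a=\tr b$. The same applies to the inverses.

On $E/E_0$ no eigenvalue is a root of unity. The integers $\det(a^j-1)$ and $\det(b^j-1)$ divide each
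other in $\Zh$, so they agree up to sign. The characteristic polynomial $F$ of $a\oplus a^{-1}$ is monic
and palindromic, with $\bigl|\prod_{\zeta^j=1}F(\zeta)\bigr|=\det(a^j-1)^2$, and likewise for $b$. By
Theorem \ref{fried}, $a\oplus a^{-1}$ and $b\oplus b^{-1}$ have the same characteristic polynomial, hence
the same trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nielsen}]
Write $\widehat\Sigma=\widehat\Sigma_A=\widehat\Sigma_B$, and fix $m$. Choose a proper open subgroup
$\widehat K$ of $\widehat\Sigma$, normal in $G$, so small that Lemma \ref{separation} applies to both level
subgroups $K_A=\widehat K\cap\Sigma_A$ and $K_B=\widehat K\cap\Sigma_B$. The elements of degree $m$ in
$\pi_A/K_A$ and in $\pi_B/K_B$ form the sets
\[
C_A=\{y\in G/\widehat K:\widehat\phi_A(y)=m\},\qquad
C_B=\{y\in G/\widehat K:\widehat\phi_B(y)=m\}.
\]
Since $\widehat\phi_A(y^\mu)=\widehat\phi_B(y)$, the map $y\mapsto y^\mu$ is a bijection $C_B\to C_A$. It
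commutes with conjugation by $\widehat\Sigma/\widehat K=\Sigma_A/K_A=\Sigma_B/K_B$. By Lemma
\ref{separation} (2), it is enough to prove that
\begin{equation}\label{same_L}
L_{K_A}(y^\mu)(\mathbf 1)=L_{K_B}(y)(\mathbf 1)\quad\text{for all }y\in C_B.
\end{equation}

The group $G/\widehat K$ acts continuously by conjugation on the abelianization
\[
E=H_1(K_A;\Z)\otimes\Zh=H_1(K_B;\Z)\otimes\Zh
\]
of $\widehat K$. The action of $y^\mu$ preserves $H_1(K_A;\Z)$, and that of $y$ preserves $H_1(K_B;\Z)$.
Each is induced by an orientation-preserving surface homeomorphism. Such a map has the same trace on $H_1$
as its inverse, because it permutes the boundary classes and is symplectic on the quotient by them. Lemma
\ref{traces} therefore gives $\tr(y^\mu\mid E)=\tr(y\mid E)$.

By (\ref{lefschetz}), the two sides of (\ref{same_L}) are $\epsilon_A-\tr(y^\mu\mid E)$ and
$\epsilon_B-\tr(y\mid E)$, where $\epsilon$ is $2$ for a closed surface and $1$ otherwise. On each side,
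multiplicativity of the Euler characteristic gives
\[
b_1(K)-\epsilon=[\Sigma:K]\,\bigl(b_1(\Sigma)-\epsilon\bigr).
\]
The Betti numbers and the index $[\Sigma:K]>1$ are the same for $A$ and $B$. So $\epsilon_A=\epsilon_B$, and
(\ref{same_L}) follows.
\end{proof}

\section{Profinite almost rigidity}\label{Sec-rigidity}

We now assemble the three steps.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Gamma_A=\pi_1(M)$. A finite cover of a pseudo-Anosov mapping torus is again one. So by Theorem
\ref{quoted} (1), there is a finite-index normal subgroup $\pi_A$ of $\Gamma_A$ that lies in every subgroup of
index two and is the group of the mapping torus of a pseudo-Anosov map $f_A\colon S_A\to S_A$. Fix $\pi_A$ and
$f_A$, and put $F=\Gamma_A/\pi_A$.

Let $\Gamma_B$ be a finitely generated $3$--manifold group profinitely isomorphic to $\Gamma_A$. It is residually
finite, and by Scott's core theorem it is the fundamental group of a compact connected $3$--manifold (see
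\cite{AFW}). Let $\pi_B\subset\Gamma_B$ correspond to $\pi_A$. Then $\pi_B$ is normal with quotient $F$, and lies in
every subgroup of index two. The associated cover is therefore orientable. Cap off its boundary spheres to obtain
a manifold $M_B$ with $\pi_1(M_B)=\pi_B$.

By Corollary \ref{fibers}, $M_B$ is the mapping torus of a pseudo-Anosov map $f_B\colon S_B\to S_B$ with
$\widehat\phi_B=\mu\widehat\phi_A$ and $\widehat\Sigma_B=\widehat\Sigma_A$. In particular $b_1(S_B)=b_1(S_A)$, which
leaves finitely many surfaces $S_B$. By Theorem \ref{nielsen} and (\ref{growth}), $\lambda(f_B)=\lambda(f_A)$. Theorem
\ref{pA} (2) now leaves finitely many isomorphism types for $\pi_B$.

Each such $\pi_B$ is a finite-volume hyperbolic $3$--manifold group. It has trivial center, and $\mathrm{Out}(\pi_B)$
is finite by Mostow--Prasad rigidity. As the center is trivial, conjugation identifies $\Gamma_B$ with the fiber
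product
\[
\mathrm{Aut}(\pi_B)\times_{\mathrm{Out}(\pi_B)}F
\]
formed with some homomorphism $F\to\mathrm{Out}(\pi_B)$. There are finitely many such homomorphisms, hence finitely many
possibilities for $\Gamma_B$.
\end{proof}

\end{document}
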